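\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pc}{\mathbf{P}_c}
\newcommand{\Pd}{\mathbf{P}_d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Energy Transfer and Radiation in Hamiltonian Nonlinear Klein-Gordon Equations: A Short Proof of the General Case}
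\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Klein-Gordon equation on $\mathbb{R}^3$ when $B=\sqrt{-\Delta+V+m^2}$ has any finite number of eigenvalues in $(0,m)$, with any multiplicities. Lei, Liu and Yang \cite{LLY23} found the sharp rate at which the bound states radiate their energy under a Fermi's Golden Rule condition. We give a short proof of their theorem. The resonant monomials are controlled in $L^2$ in time with a polynomial weight, and a single weighted energy inequality then gives all the decay rates. The continuum mode is expanded only once, and the remainder of the Birkhoff normal form is estimated by Taylor's formula alone.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns small real solutions of the Cauchy problem
\begin{equation}\label{NLKG}
\begin{cases}
\partial_t^2u-\Delta u+m^2u+V(x)u=\lambda u^3, & t>0,\ x\in\mathbb{R}^3,\\
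u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{cases}
\end{equation}
where $\lambda\in\mathbb{R}$, $V$ is a smooth decaying potential and $-\Delta+V+m^2>0$. The spectrum of $B=\sqrt{-\Delta+V+m^2}$ consists of the half-line $[m,\infty)$ and of eigenvalues $m>\omega_1>\dots>\omega_n>0$. Let $\varphi_{j1},\dots,\varphi_{jl_j}$ be a real orthonormal basis of the eigenspace of $\omega_j$. For $\lambda=0$ each $\varphi_{jk}$ gives a time-periodic solution. For $\lambda\ne0$ the nonlinearity creates combinations of the $\omega_j$ that exceed $m$, and energy escapes to the continuum. The problem is to determine how fast this happens.

The instability of such periodic motions under a nonlinear Fermi's Golden Rule goes back to Sigal \cite{Sigal}. Soffer and Weinstein \cite{SW} obtained the rate $t^{-1/4}$ for one simple eigenvalue $\omega>m/3$; see also An--Soffer \cite{AS}, and L\'eger--Pusateri \cite{LP} for a quadratic nonlinearity. Bambusi and Cuccagna \cite{BC} treated an arbitrary discrete spectrum by a Birkhoff normal form, and proved scattering in the energy space, without rates. Lei, Liu and Yang found the rate $t^{-1/(4N)}$ for one simple eigenvalue with $(2N-1)\omega<m<(2N+1)\omega$ in \cite{LLY22}, and settled the general case in \cite{LLY23}.

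Proofs of asymptotic stability without rates have been shortened by the refined profiles of Cuccagna and Maeda, see \cite{CM,CMS}. Rates for a single eigenvalue in lower dimensions were recently obtained by Chen--Diebou--Kairzhan--Pusateri \cite{CDKP} and by Fan \cite{Fan}. For the rates in the general case we know of no proof other than the one in \cite{LLY23}. Our purpose is to give a simpler one.

\subsection{Main Result}

We work under the hypotheses of \cite{LLY23}, and write $N=N_n$ and $\omega=(\omega_1,\dots,\omega_n)$.

\begin{assu}\leavevmode
\begin{enumerate}[(V1)]
\item $V$ is real and smooth, with sufficiently fast decay. (As in \cite{BC,SW}, we take this to mean that all derivatives are bounded and that those up to a fixed order decay like a large power of $|x|$.)
\item Zero is neither an eigenvalue nor a resonance of $-\Delta+V$.
\item $(2N_j-1)\omega_j<m<(2N_j+1)\omega_j$ with integers $1\le N_1\le\dots\le N_n$.
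\item $\omega\cdot\theta\ne m$ if $\theta\in\mathbb{Z}^n$ has odd length $|\theta|\le100N$.
\item $\omega\cdot\theta\ne0$ if $\theta\in\mathbb{Z}^n\setminus\{0\}$ has even length $|\theta|\le100N$.
\item Fermi's Golden Rule holds in the form of Assumption \ref{assu:FGR}.
\end{enumerate}
\end{assu}

Let $\Pd$ and $\Pc$ be the discrete and continuous spectral projections of $B$, and let $q_{jk}=\int u\varphi_{jk}\,dx$. Put $\|u\|_X=\|u\|_{W^{100N,1}}+\|u\|_{W^{100N,2}}$ and
\begin{equation}\label{eq:y}
\alpha_j=\min\Big\{\frac{N}{N_j},3\Big\},\qquad
y(t)=\frac{\epsilon}{(1+\epsilon^{4N}t)^{\frac1{4N}}}.
\end{equation}

\begin{thm}[Lei--Liu--Yang \cite{LLY23}]\label{thm:main}
Assume (V1)--(V6) and let $C_0>0$. There is $\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and
\begin{align}
&\|u_0\|_X+\|u_1\|_X=\epsilon,\label{data1}\\
&\sum_{k=1}^{l_j}\big(|q_{jk}(0)|+|q_{jk}'(0)|\big)\le C_0\epsilon^{\alpha_j},\quad 1\le j\le n,\label{data2}\\
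&\|\Pc u_0\|_X+\|\Pc u_1\|_X\le C_0\epsilon^3,\label{data3}
\end{align}
then the solution of \eqref{NLKG} is global, and for all $t\ge0$
\begin{align}
&\sum_{k=1}^{l_j}\big(|q_{jk}(t)|+|q_{jk}'(t)|\big)\lesssim y(t)^{\alpha_j},\quad 1\le j\le n,\label{main1}\\
&\|\Pc u(t)\|_{L^\infty}+\|\Pc\partial_tu(t)\|_{L^\infty}\lesssim y(t)^3,\label{main2}\\
&\|\Pd u(t)\|_X+\|\Pd\partial_tu(t)\|_X\approx y(t).\label{main3}
\end{align}
\end{thm}

\begin{rem}
In \cite{LLY23} the left side of \eqref{main3} is printed as $\|\Pd u\|_X$. The velocity must be understood to be included: the data $u_0=0$, $u_1=\epsilon\varphi_{n1}/\|\varphi_{n1}\|_X$ are allowed and give $\Pd u(0)=0$. The bound on the complex amplitudes derived in the last section of \cite{LLY23} is exactly \eqref{main3}.

For $\Pd u$ alone the lower bound holds over each period. Indeed, \eqref{main1} and \eqref{main2} give $q_{jk}''+\omega_j^2q_{jk}=O(y^3)$, so \eqref{main3} implies
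$$\max_{t\le s\le t+2\pi/\omega_n}\|\Pd u(s)\|_X\approx y(t).$$
\end{rem}

\begin{rem}
The proof uses somewhat less than is assumed. It needs (V4) and (V5) only for $|\theta|\le4N+2$, only eight derivatives of the data, and only the consequence \eqref{eq:FGR} of (V6), which concerns sums of frequencies and not differences.
\end{rem}

\subsection{Difficulties, New Ingredients and Sketch of the Proof}

After a normal form transformation, the amplitudes $\xi_j\in\mathbb{C}^{l_j}$ of the bound states force the continuum mode $f$ through resonant monomials. Let $b$ be the total size of the minimal ones, and $b_j$ the size of those containing one of $\xi_1,\dots,\xi_j$. Up to errors, $E_j=|\xi_1|^2+\dots+|\xi_j|^2$ satisfies
\begin{equation}\label{eq:model}
\dot E_j\approx-b_j^2,\qquad b_j^2\gtrsim E_j^{2N_j+1}.
\end{equation}
The difficulty is that the modes decay at different rates. An error that is harmless for $E_n$ may dominate $b_j^2$, and bounds on the individual modes do not give the right bound on $b$. In \cite{LLY23} this is resolved pointwise in time, by expanding $f$ to high order and deriving a differential inequality for each resonant monomial.

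\subsubsection{Weighted Dissipation}
By \eqref{eq:model}, the quantity that is naturally controlled is $\int_t^\infty b_j^2\approx E_j(t)$. We therefore measure the resonant monomials and the errors in time-weighted $L^2$ norms. The dispersive kernel $\langle t\rangle^{-9/8}$ acts boundedly in these norms, and the upper bounds follow on multiplying \eqref{eq:model} by a power of $y$. The lower bound follows too, because the total dissipation involving the faster modes is bounded by their own energy, which is much smaller than $y^2$.

\subsubsection{One Expansion of the Continuum Mode}
Subtracting from $f$ its leading outgoing part leaves a function $g$ that is smaller by a factor $y^2$. By an elementary observation on minimal resonances (Lemma \ref{lem:K}(ii)), the errors in \eqref{eq:model} have the size of
$$b_j\cdot y^2b,\qquad y^4b^2,\qquad E_j^{1/2}\,y\,b^2.$$
The first is reduced to the second by the Cauchy--Schwarz inequality. Since $\int_t^\infty b^2\lesssim y^2$, the last two have tail integrals of size $y^6$ and $E_j^{1/2}y^3$. These are acceptable precisely because $\alpha_j\le3$. Thus the iteration for $f$, the repeated normal forms for $\xi$ and the enhanced damping estimates of \cite{LLY23} are not needed.

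\subsubsection{The Remainder of the Normal Form}
The normalizing map moves only finitely many coordinates. Apart from the cubic term in $f$, the new nonlinearity is therefore a smooth map from a local Sobolev space to a space of decaying functions. Taylor's formula gives all that we need, and no expansion of the remainder has to be carried through the induction.

\subsubsection{Relation to Earlier Arguments}
The normal form recursion, the unknown $g$ and the unweighted $L^2$ control of resonant monomials come from \cite{BC}. The use of $L^8$ and of singular resolvents comes from \cite{SW}. The parity of the normal form, and the pairing of $L^8$ with a weighted local norm, are in \cite{LLY22}. Summing over each eigenspace, and taking partial sums to remove resonances of the wrong sign, are ideas of \cite{LLY23}; our Lemma \ref{lem:sign} is a variant of the structure lemma there. Resonances are ordered by their total degree in each mode in \cite{CMS}, as they are here. Time weights are a classical tool for dissipative equations. What we add is the three points above. Apart from the linear theory and standard facts quoted in Section \ref{sec:pre}, everything is proved below.

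\subsection{Structure of the Paper}
Section \ref{sec:pre} collects the linear estimates, and Section \ref{sec:nf} constructs the normal form. Section \ref{sec:FGR} identifies the key resonances and states Fermi's Golden Rule. In Section \ref{sec:dec} we estimate $f$ and prove the precise form of \eqref{eq:model}. Section \ref{sec:dyn} contains the weighted estimates, and Section \ref{sec:final} returns to the original variables.

\subsection{Notations}
\begin{itemize}
\item Constants $c,C$, and those implied by $\lesssim$, $\approx$, $O(\cdot)$, depend only on $V,m,\lambda,C_0$.
\item $(f,g)=\int f\bar g\,dx$, and $\cS$ is the complex Schwartz space. We fix $\sigma=4$ and put $\|f\|_{H^s_{\pm\sigma}}=\|\langle x\rangle^{\pm\sigma}f\|_{H^s}$, $L^2_{\pm\sigma}=H^0_{\pm\sigma}$. On a fixed finite-dimensional subspace of $\cS$, $\|\cdot\|$ denotes any norm.
\item $\Theta(t)=\langle t\rangle^{-9/8}$ and $(\Theta*h)(t)=\int_0^t\Theta(t-s)h(s)\,ds$.
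\item For $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_j=(\xi_{jk})_k\in\mathbb{C}^{l_j}$, we set $r_j=|\xi_j|$. For $\kappa\in\mathbb{N}^n$, where $0\in\mathbb{N}$, we set $r^\kappa=\prod_jr_j^{\kappa_j}$, $|\kappa|_j=\kappa_1+\dots+\kappa_j$ and $|\kappa|=|\kappa|_n$. Multi-indices are ordered componentwise, and $e_j$ is the $j$-th unit vector.
\item A monomial $M(\xi)$ in $\xi,\bar\xi$ has \emph{type} $(\nu,\mu)\in\mathbb{N}^n\times\mathbb{N}^n$ if it has degree $\nu_j$ in $\xi_j$ and $\mu_j$ in $\bar\xi_j$ for each $j$. Its \emph{frequency} is $\Omega=\omega\cdot(\nu-\mu)$. Note that $|M(\xi)|\le r^{\nu+\mu}$.
\end{itemize}

\section{Preliminaries: Linear Theory and Well-posedness}\label{sec:pre}

The operators $B^\tau$, $\Pc$ and, for $\Omega<m$, $(B-\Omega)^{-1}\Pc$ are pseudodifferential operators in the classes $S^\tau_{1,0}$, $S^0_{1,0}$ and $S^{-1}_{1,0}$, by the standard results on inverses and powers of elliptic operators \cite{Beals,Bony}. Hence they preserve $\cS$, and act on $H^s_{\pm\sigma}$ and on $W^{s,p}$, $1<p<\infty$, with the usual shift of $s$. We use this without further comment.

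\subsection{Linear Dispersive Estimates}

\begin{lem}\label{lem:disp}
For $s\ge0$ and $t\in\mathbb{R}$,
\begin{align}
\|e^{-\ii tB}\Pc\psi\|_{W^{s,8}}&\lesssim\Theta(t)\|\psi\|_{W^{s+3,8/7}},\label{eq:L8}\\
\|e^{-\ii tB}\Pc\psi\|_{H^s_{-\sigma}}&\lesssim\Theta(t)\|\psi\|_{H^s_\sigma}.\label{eq:loc}
\end{align}
\end{lem}
\begin{proof}
By commuting with powers of $B$, it suffices to have each estimate for one value of $s$. The bound $\|e^{-\ii tB}\Pc\psi\|_{L^8}\lesssim|t|^{-9/8}\|\psi\|_{W^{2,8/7}}$ is \cite[Proposition 2.1]{SW}, which rests on \cite{Yajima}. The main theorem of \cite{KK} says that the continuous part of the linear Klein-Gordon flow is $O(|t|^{-3/2})$ from $H^1_\sigma\times L^2_\sigma$ to $H^1_{-\sigma}\times L^2_{-\sigma}$ when $\sigma>5/2$. This gives \eqref{eq:loc} for $s=1/2$ and large $|t|$. For bounded $t$, use the boundedness of $e^{-\ii tB}$ on $H^s$ and the embeddings $W^{3,8/7}\subset H^{3/2}\subset L^8$.
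\end{proof}

\begin{lem}\label{lem:smooth}
Let $\ii\dot f=Bf+\Psi_1+\Psi_2$ on $[0,T]$, with $f,\Psi_1,\Psi_2$ in the range of $\Pc$. Then, uniformly in $T$,
$$\|f\|_{L^\infty_tH^7}+\|f\|_{L^2_tH^7_{-\sigma}}\lesssim\|f(0)\|_{H^7}+\|\Psi_1\|_{L^2_tH^7_\sigma}+\|\Psi_2\|_{L^1_tH^7}.$$
\end{lem}
\begin{proof}
Applying $B^7$, we may replace $7$ by $0$. Expanding the square and using \eqref{eq:loc} and $\Theta\in L^1$ gives $\|\int_0^te^{\ii sB}\Psi_1\,ds\|_{L^2}^2\lesssim\|\Psi_1\|^2_{L^2_tL^2_\sigma}$. The dual estimate is $\|e^{-\ii tB}\Pc\psi\|_{L^2_tL^2_{-\sigma}}\lesssim\|\psi\|_{L^2}$. Together with unitarity and Minkowski's inequality, it handles $f(0)$ and $\Psi_2$. The contribution of $\Psi_1$ to the local norm is bounded by \eqref{eq:loc} and Young's inequality.
\end{proof}

\subsection{Singular Resolvents}

For $\Omega>m$, $t\ge0$ and $\psi\in\Pc\cS$, put
$$R_\Omega(t)\psi=e^{-\ii tB}(B-\Omega-\ii0)^{-1}\psi=\ii e^{-\ii\Omega t}\int_t^\infty e^{-\ii s(B-\Omega)}\psi\,ds.$$
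The integral converges in $L^2_{-\sigma}$ by \eqref{eq:loc}, and
\begin{equation}\label{eq:R}
\partial_tR_\Omega(t)=-\ii\Omega R_\Omega(t)-\ii e^{-\ii tB},\qquad
\Im(R_\Omega(0)\psi,\psi)=\pi(\delta(B-\Omega)\psi,\psi)\ge0.
\end{equation}

\begin{lem}[{\cite[Proposition 2.2]{SW}}]\label{lem:sing}
For $\Omega>m$, $t\ge0$ and $\psi\in\Pc\cS$,
$$\|R_\Omega(t)\psi\|_{L^2_{-\sigma}}\le C_\Omega\langle t\rangle^{-6/5}\|\psi\|_{H^1_\sigma}.$$
\end{lem}

\subsection{Product Estimates and Well-posedness}

The Leibniz rule and the H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:moser}
\begin{aligned}
\|U^3\|_{H^7}&\lesssim\|U\|_{L^\infty}^2\|U\|_{H^7},\\
\|U^3\|_{W^{7,8/7}}&\lesssim\|U\|_{L^{16/3}}^2\|U\|_{H^7}\lesssim\|U\|_{L^8}^{5/3}\|U\|_{H^7}^{4/3}.
\end{aligned}
\end{equation}
Set $v=(B^{1/2}u+\ii B^{-1/2}\partial_tu)/\sqrt2$ and $U(v)=\sqrt2B^{-1/2}\Re v$. Then $u=U(v)$, and \eqref{NLKG} becomes
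\begin{equation}\label{eq:v}
\ii\dot v=Bv-\frac{\lambda}{\sqrt2}B^{-1/2}U(v)^3.
\end{equation}
Since $H^7$ is an algebra, \eqref{eq:v} has a unique local solution in $C_tH^7\cap C^1_tH^6$, which continues as long as its $H^7$ norm stays bounded.

\section{Normal Form Transformation}\label{sec:nf}

\subsection{Hamiltonian Structure}

We write a complex function as $w=\sum\xi_{jk}\varphi_{jk}+f$ with $f=\Pc w$, and identify $w$ with $(\xi,f)$. The gradient of a real functional $K$ is defined by $dK(w)h=2\Re(h,\partial_{\bar w}K)$, and its components are $\partial_{\bar\xi}K$ and $\partial_{\bar f}K=\Pc\partial_{\bar w}K$. Equation \eqref{eq:v} reads $\ii\dot v=\partial_{\bar w}H(v)$, where
$$H(w)=(Bw,w)-\frac\lambda4\int U(w)^4\,dx.$$
Maps preserving the symplectic form $\Im(\cdot,\cdot)$ preserve the Hamiltonian form of the equation.

\begin{defn}
A symplectic map $\cT$, defined near $0$, is \emph{admissible} if
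$$\cT(w)=w+S(\Pi w),$$
where $\Pi$ is the orthogonal projection onto a finite-dimensional complex subspace $\cV\subset\cS$, and $S$ is a smooth odd $\cV$-valued map with $S(z)=O(\|z\|^3)$.
\end{defn}

Since $\cV$ may be enlarged, compositions and inverses of admissible maps are admissible. To an admissible $\cT$ we associate the functional $K$ defined by
\begin{equation}\label{eq:K}
H(\cT(w))=(Bw,w)-\frac\lambda4\int U(f)^4\,dx+K(w).
\end{equation}
It is even and vanishes to fourth order at $0$.

\begin{lem}\label{lem:local}
For $s\ge2$, $\partial_{\bar w}K$ is a smooth map from a neighborhood of $0$ in $H^s_{-\sigma}$ to $H^s_\sigma$. On $\{f=0\}$ it takes values in a fixed finite-dimensional subspace of $\cS$.
\end{lem}
\begin{proof}
With $S=S(\Pi w)$ we have
$$K=2\Re(w,BS)+(BS,S)-\frac\lambda4\int\Big[\big(U(f)+U(\Pd w+S)\big)^4-U(f)^4\Big]dx.$$
Let $\Pi'$ be the orthogonal projection onto $\cV'=\cV+B\cV+\operatorname{Ran}\Pd\subset\cS$. Expanding the fourth power shows that $K$ is a finite sum of terms
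$$\phi(\Pi'w)\int\psi\,U(f)^l\,dx,\qquad 0\le l\le3,$$
with $\phi$ smooth and $\psi\in\cS$, both real. The gradient of such a term is
$$(\partial_{\bar w}\phi)(\Pi'w)\int\psi\,U(f)^l\,dx+\frac l{\sqrt2}\,\phi(\Pi'w)\,\Pc B^{-1/2}\big(\psi\,U(f)^{l-1}\big),$$
where $\partial_{\bar w}\phi$ takes values in $\cV'$. Both claims follow, because $H^s$ is an algebra and Schwartz functions absorb every power of $\langle x\rangle$.
\end{proof}

\subsection{Construction of the Normal Form}

\begin{thm}\label{thm:nf}
There is an admissible $\cT$ for which
$$K(\xi,0)=Z(\xi)+O(|\xi|^{4N+4}),\qquad\partial_{\bar f}K(\xi,0)=G(\xi)+O(|\xi|^{4N+3}),$$
where
\begin{enumerate}[(i)]
\item $Z$ is a real polynomial whose monomials have degree at least $4$ and types of the form $(\nu,\nu)$;
\item $G(\xi)=\sum_MM(\xi)\Phi_M$ with $\Phi_M\in\Pc\cS$, the sum being over the monomials whose type lies in
$$\Lambda=\{(\nu,\mu):\ |\nu+\mu|\le4N+1\text{ is odd},\ \omega\cdot(\nu-\mu)>m\}.$$
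\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:local}, for any admissible $\cT$ the terms of the Taylor series of $K$ that are at most linear in $f$ are multiples of monomials $M(\xi)$, terms $(f,M(\xi)\psi)$ with $\psi\in\Pc\cS$, and the conjugates of the latter. As $K$ is even, $M$ has even degree in the first case and odd degree in the others. Let $\Omega$ be the frequency of $M$. Call a term \emph{normal} if $\Omega=0$ in the first case, and if $\Omega>m$ in the others.

Starting from the identity, we remove the non-normal terms of degree $d=4,6,\dots,4N+2$ in turn. The operator $\cL\chi(w)=\frac{d}{dt}\chi(e^{-\ii tB}w)|_{t=0}$ satisfies
$$\cL M=-\ii\Omega M,\qquad\cL(f,M\psi)=-\ii\big(f,M(B-\Omega)\psi\big).$$
A non-normal term that is linear in $f$ has $\Omega<m$ by (V4), and then $B-\Omega$ is invertible on $\Pc\cS$. Hence the sum of the non-normal terms of degree $d$ equals $\cL\chi$ for a unique real sum $\chi$ of non-normal terms of degree $d$.

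The polynomial $\chi$ depends only on the projection of $w$ onto a finite-dimensional subspace of $\cS$. So the time-one map of $\ii\dot w=\partial_{\bar w}\chi$ is admissible. Compose $\cT$ with this map on the right. The terms of degree less than $d$ in $H\circ\cT$ are unchanged, and those of degree $d$ change by $2\Re(-\ii\partial_{\bar w}\chi,Bw)=-\cL\chi$. This completes the step. Finally, by (V5), a monomial of even degree at most $4N+2$ and frequency $0$ has $\nu=\mu$.
\end{proof}

This is the recursion used in \cite[Section 3]{LLY23}. There it is continued to higher degree, which does not alter the terms already normalized. Thus our $G$ is the complex conjugate of the function $G$ of that paper, truncated at degree $4N+1$.

From now on $\cT$ is the map of Theorem \ref{thm:nf}, and $w=(\xi,f)=\cT^{-1}(v)$.

\begin{cor}\label{cor:eq}
As long as $w$ is small in $H^7$,
\begin{align}
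\ii\dot\xi_j&=\omega_j\xi_j+\partial_{\bar\xi_j}\big[Z+(f,G)+(G,f)\big]+\cR_j,\label{eq:xi}\\
\ii\dot f&=Bf+G+\cC+\cR_c,\qquad\cC=-\frac\lambda{\sqrt2}\Pc B^{-1/2}U(f)^3,\label{eq:f}
\end{align}
where, for $s=4$ and $s=7$,
\begin{align}
|\cR_j|&\lesssim|\xi|^{4N+3}+\big(|\xi|+\|f\|_{H^s_{-\sigma}}\big)\|f\|_{H^s_{-\sigma}}^2,\label{eq:Rj}\\
\|\cR_c\|_{H^s_\sigma}&\lesssim|\xi|^{4N+3}+\big(|\xi|+\|f\|_{H^s_{-\sigma}}\big)^2\|f\|_{H^s_{-\sigma}}.\label{eq:Rc}
\end{align}
\end{cor}
\begin{proof}
These are Hamilton's equations for \eqref{eq:K}. By Lemma \ref{lem:local}, the first and second derivatives of $\partial_{\bar w}K$ are $O(\|w\|^2_{H^s_{-\sigma}})$ and $O(\|w\|_{H^s_{-\sigma}})$. Apply Taylor's formula in $f$ at $(\xi,0)$, to order zero for $\partial_{\bar f}K$ and to order one for $\partial_{\bar\xi}K$, and use Theorem \ref{thm:nf}. The second expansion also produces an error $|\xi|^{4N+2}\|f\|_{H^s_{-\sigma}}$, which is at most $|\xi|^{8N+3}+|\xi|\|f\|^2_{H^s_{-\sigma}}$.
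\end{proof}

The norm $\|\cdot\|_X$ controls those of $W^{8,8/7}$ and $H^8$, and $w(0)-v(0)$ is an element of $\cV$ of size $O(\epsilon^3)$. Since $3\ge\alpha_1\ge\dots\ge\alpha_n=1$, conditions \eqref{data1}--\eqref{data3} give
\begin{equation}\label{eq:data}
|\xi(0)|\approx\epsilon,\qquad\sum_{l\le j}|\xi_l(0)|\lesssim\epsilon^{\alpha_j},\qquad\|f(0)\|_{W^{7,8/7}}+\|f(0)\|_{H^7}\lesssim\epsilon^3.
\end{equation}

\section{Key Resonant Terms and Fermi's Golden Rule}\label{sec:FGR}

Let
$$\cK=\{\kappa\in\mathbb{N}^n:\ |\kappa|\text{ is odd},\ \omega\cdot\kappa>m\},$$
and let $\cK^*$ be the set of its minimal elements. Elements of $\cK$ have length at least $3$. By (V3), those of $\cK^*$ have length at most $2N+1$, and $(2N_j+1)e_j\in\cK^*$. If $(\nu,\mu)\in\Lambda$, then $\nu+\mu\in\cK$. We think of $\kappa$ as a list of frequencies in which $\omega_j$ occurs $\kappa_j$ times. Define
$$E_j=\sum_{l\le j}r_l^2,\qquad b_j=\sum_{\kappa\in\cK^*,\ |\kappa|_j>0}r^\kappa,\qquad b=b_n,\qquad b_0=0.$$
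Let $J\ge0$ be the number of indices $j$ with $N_j<N$.

\begin{lem}\label{lem:K}
Let $|\xi|\le1$. Then:
\begin{enumerate}[(i)]
\item $E_j^{2N_j+1}\lesssim b_j^2$ and $|\xi|^{2N+1}\lesssim b\lesssim|\xi|^3$;
\item if $\kappa\in\cK\setminus\cK^*$ and $|\kappa|_j>0$, then $r^\kappa\le|\xi|^2b_j$;
\item $b\lesssim b_J+|\xi|^{2N+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $l\le j$ we have $r_l^{2N_j+1}\le r_l^{2N_l+1}\le b_j$. The upper bound on $b$ follows from $|\kappa|\ge3$.

(ii) If an element of $\cK$ is not minimal, then deleting its two lowest frequencies leaves an element of $\cK$. Repeat this deletion until the list lies in $\cK^*$. At least one pair is deleted, and the highest frequency is kept, so the final list $\kappa'$ has $|\kappa'|_j>0$.

(iii) If $\kappa\in\cK^*$ and $|\kappa|_J=0$, then every frequency in $\kappa$ is less than $m/(2N-1)$. Hence $|\kappa|\ge2N+1$.
\end{proof}

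For a type $p=(\nu,\mu)\in\Lambda$, let $\Omega_p$ be its frequency, let $G_p$ be the part of $G$ of that type, and set
$$c_{jp}=|\nu|_j-|\mu|_j,\qquad R_p(t)=R_{\Omega_p}(t),\qquad\Gamma_p=\Im\big(R_p(0)G_p,G_p\big).$$
Then $\|G_p\|\lesssim r^{\nu+\mu}$, and $\Gamma_p\ge0$ by \eqref{eq:R}. The \emph{key types} are the elements of
$$\cP=\{(\nu,\mu)\in\Lambda:\ \nu+\mu\in\cK^*\}.$$

\begin{lem}\label{lem:sign}
For $p\in\cP$ and $1\le j\le n$ we have $c_{jp}\ge0$. The frequencies $\Omega_p$, $p\in\cP$, are distinct.
\end{lem}
\begin{proof}
Let $p=(\nu,\mu)\in\cP$ and $\kappa=\nu+\mu$. Suppose that $\omega_i$ is an entry of the list $\mu$, and let $\omega_l$ be any other entry of the list $\kappa$. By minimality of $\kappa$,
$$\omega\cdot\kappa-\omega_i-\omega_l\le m<\Omega_p\le\omega\cdot\kappa-2\omega_i,$$
so $\omega_l>\omega_i$. Therefore either $\mu=0$, or $\mu=e_i$ and $\nu$ is supported in $\{l<i\}$ with $|\nu|\ge2$. In both cases $c_{jp}\ge0$. In both cases $\nu$ and $\mu$ also have disjoint supports, so $p$ is determined by $\nu-\mu$. Two such vectors differ by a vector of even length at most $4N+2$, and (V5) gives the second claim.
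\end{proof}

We can now state hypothesis (V6).

\begin{assu}[Fermi's Golden Rule]\label{assu:FGR}
For every minimal element $p$ of $\Lambda$, the Hermitian matrix with entries $\pi(\delta(B-\Omega_p)\Phi_M,\Phi_{M'})$, indexed by the monomials $M,M'$ of type $p$, is positive definite.
\end{assu}

If $\kappa\in\cK^*$, then $(\kappa,0)$ belongs to $\cP$ and is minimal in $\Lambda$. Hence
\begin{equation}\label{eq:FGR}
\Gamma_{(\kappa,0)}\gtrsim\sum_{M\text{ of type }(\kappa,0)}|M(\xi)|^2\approx r^{2\kappa},\qquad\kappa\in\cK^*.
\end{equation}
For this type $c_{jp}=|\kappa|_j$. For every $p=(\nu,\mu)\in\cP$ we have $c_{jp}\Gamma_p\ge0$, and $c_{jp}\ne0$ implies $r^{\nu+\mu}\le b_j$. Consequently
\begin{equation}\label{eq:coercive}
\sum_{p\in\cP}c_{jp}\Gamma_p\approx b_j^2.
\end{equation}

\section{Decoupling of Discrete and Continuum Modes}\label{sec:dec}

Throughout this section we consider a finite interval $[0,T]$ on which
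\begin{equation}\label{eq:boot}
|\xi|+\|f\|_{H^7}\le\delta_0.
\end{equation}
Here $\delta_0$ is a small constant to be fixed later. Implied constants do not depend on $T$, $\delta_0$ or $\epsilon$. Define
\begin{align*}
a&=b+\|f\|_{W^{1,8}}+\|f\|_{H^4_{-\sigma}},&\rho&=|\xi|+a^{1/3},\\
g&=f+\sum_{p\in\cP}R_p(0)G_p,&\gamma&=\|g\|_{L^2_{-\sigma}}.
\end{align*}
Then $\rho\lesssim\delta_0^{1/3}$, and we may assume $\rho\le1$. Put $Q=\cR_c+\sum_{p\in\Lambda\setminus\cP}G_p$. Corollary \ref{cor:eq} with $s=4$, Lemma \ref{lem:K}(i),(ii) and \eqref{eq:moser} give
\begin{equation}\label{eq:errors}
|\cR_j|\lesssim\rho a^2,\qquad\|Q\|_{H^4_\sigma}\lesssim\rho^2a,\qquad\|\cC\|_{W^{7,8/7}}\lesssim a^{5/3}\le\rho^2a.
\end{equation}

\begin{lem}\label{lem:h}
For $p=(\nu,\mu)\in\cP$, along the solution,
$$\frac{d}{dt}G_p=-\ii\Omega_pG_p+h_p,\qquad\|h_p\|\lesssim\rho^2r^{\nu+\mu}+\rho^4a\lesssim\rho^2a,$$
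where $h_p$ lies in the span of the $\Phi_M$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:nf}(i), $|\partial_{\bar\xi_j}Z|\lesssim|\xi|^2r_j$. Since $G$ vanishes to third order, \eqref{eq:xi} and \eqref{eq:errors} give $|\dot\xi_j+\ii\omega_j\xi_j|\lesssim\rho^2r_j+\rho^2a$. With $\kappa=\nu+\mu$, the derivative of $G_p$ in $(\xi_j,\bar\xi_j)$ is $O(\kappa_jr^{\kappa-e_j})$, which is $O(\rho^2)$. Now apply the chain rule.
\end{proof}

\subsection{Estimates of the Continuum Mode}

\begin{prop}\label{prop:f}
On $[0,T]$ we have
\begin{align}
a&\lesssim b+\epsilon^3\Theta+\Theta*(b+\rho^2a),\label{eq:a}\\
\gamma&\lesssim\epsilon^3\Theta+\Theta*(\rho^2a),\label{eq:gamma}\\
\|f\|_{H^7}&\lesssim\epsilon^3+\|a\|_{L^2(0,T)}+\|a\|_{L^2(0,T)}^2.\label{eq:top}
\end{align}
\end{prop}
\begin{proof}
Duhamel's formula for \eqref{eq:f} is
$$f(t)=e^{-\ii tB}f(0)-\ii\int_0^te^{-\ii(t-s)B}\Big(\sum_{p\in\cP}G_p+Q+\cC\Big)ds.$$
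H\"older's inequality gives $H^4_\sigma\subset W^{4,8/7}$ and $W^{4,8}\subset H^4_{-\sigma}$. So, by Lemma \ref{lem:disp}, $e^{-\ii tB}\Pc$ maps each of $H^4_\sigma$ and $W^{7,8/7}$ into $W^{1,8}\cap H^4_{-\sigma}$ with norm $O(\Theta(t))$. By \eqref{eq:data} and \eqref{eq:errors}, the terms $f(0)$, $Q$ and $\cC$ contribute $O(\epsilon^3\Theta+\Theta*(\rho^2a))$ in this space. The terms $G_p$ contribute $O(\Theta*b)$. This proves \eqref{eq:a}.

Next, integrate $\frac{d}{ds}[R_p(t-s)G_p(\xi(s))]$ over $[0,t]$, using \eqref{eq:R} and Lemma \ref{lem:h}:
$$R_p(0)G_p(\xi(t))-\ii\int_0^te^{-\ii(t-s)B}G_p\,ds=R_p(t)G_p(\xi(0))+\int_0^tR_p(t-s)h_p\,ds.$$
By Lemma \ref{lem:sing} the right side is $O(\epsilon^3\Theta+\Theta*(\rho^2a))$ in $L^2_{-\sigma}$. This proves \eqref{eq:gamma}.

Finally, \eqref{eq:Rc} with $s=7$, \eqref{eq:moser} and $W^{1,8}\subset L^\infty$ give
$$\|G+\cR_c\|_{H^7_\sigma}\lesssim a+\delta_0^2\|f\|_{H^7_{-\sigma}},\qquad\|\cC\|_{H^7}\lesssim a^2.$$
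Apply Lemma \ref{lem:smooth} and absorb the term with $\delta_0^2$ to obtain \eqref{eq:top}.
\end{proof}

\subsection{Damping of the Discrete Modes}

\begin{prop}\label{prop:E}
For $1\le j\le n$ there is a real polynomial $\tilde E_j=E_j+O(|\xi|^6)$ such that
\begin{equation}\label{eq:damp}
-Cb_j^2-CF_j^2\le\frac{d}{dt}\tilde E_j\le-cb_j^2+CF_j^2,\qquad F_j=\gamma+\rho^2a+E_j^{1/4}\rho^{1/2}a.
\end{equation}
\end{prop}
\begin{proof}
We insert \eqref{eq:xi} into $\dot E_j=2\sum_{l\le j}\Im(\bar\xi_l\cdot\ii\dot\xi_l)$. By Theorem \ref{thm:nf}(i), $\bar\xi_l\cdot\partial_{\bar\xi_l}Z$ equals its conjugate $\xi_l\cdot\partial_{\xi_l}Z$, so $Z$ does not contribute. For $p=(\nu,\mu)$, the operator $\bar\xi_l\cdot\partial_{\bar\xi_l}$ multiplies $(f,G_p)$ by $\nu_l$ and $(G_p,f)$ by $\mu_l$. Hence, by \eqref{eq:errors},
$$\dot E_j=2\sum_{p\in\Lambda}c_{jp}\Im(f,G_p)+O(E_j^{1/2}\rho a^2).$$
Only types with $|\nu+\mu|_j>0$ occur in the sum. For these, $r^{\nu+\mu}\le b_j$ if $p\in\cP$, and $r^{\nu+\mu}\le\rho^2b_j$ otherwise, by Lemma \ref{lem:K}(ii). Substituting $f=g-\sum_{q\in\cP}R_q(0)G_q$ in the key terms, we get
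$$\dot E_j=-2\sum_{p,q\in\cP}c_{jp}\Im A_{pq}+O\big(b_j(\gamma+\rho^2a)+E_j^{1/2}\rho a^2\big),$$
where $A_{pq}=(R_q(0)G_q,G_p)$. On the diagonal, $\Im A_{pp}=\Gamma_p$. If $c_{jp}\ne0$, Lemma \ref{lem:h} gives
$$\dot A_{pq}-\ii(\Omega_p-\Omega_q)A_{pq}=(R_q(0)h_q,G_p)+(R_q(0)G_q,h_p)=O(b_j\rho^2a+\rho^4a^2).$$
By Lemma \ref{lem:sign} we may define
$$\tilde E_j=E_j+2\sum_{p,q\in\cP,\ p\ne q}\frac{c_{jp}}{\Omega_q-\Omega_p}\Re A_{pq}.$$
The correction is $O(|\xi|^6)$, and its derivative cancels the off-diagonal terms:
$$\frac{d}{dt}\tilde E_j=-2\sum_{p\in\cP}c_{jp}\Gamma_p+O(b_jF_j+F_j^2).$$
We conclude by \eqref{eq:coercive} and Young's inequality.
\end{proof}

\section{Dynamics: Time-Weighted Estimates}\label{sec:dyn}

\subsection{The Weighted Norms}

By \eqref{eq:y}, $y=(\epsilon^{-4N}+t)^{-1/(4N)}$. Thus
\begin{equation}\label{eq:yprop}
\epsilon(1+t)^{-\frac1{4N}}\le y\le\epsilon,\qquad\dot y=-\frac{y^{4N+1}}{4N},\qquad\int_0^ty^{4N-1}ds\le\frac{4N}{y(t)}.
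\end{equation}
For a function $h$ on $[0,T]$ define the norm $[h]_\alpha$ by
$$[h]_\alpha^2=\sup_{0\le t\le T}\ y(t)\int_0^ty^{-2\alpha-1}h^2\,ds.$$
Since $y\le\epsilon$,
\begin{equation}\label{eq:shift}
[y^\beta h]_\alpha\le\epsilon^{\beta+\alpha'-\alpha}[h]_{\alpha'}\qquad\text{if }\beta+\alpha'\ge\alpha.
\end{equation}

\begin{lem}\label{lem:weight}
Let $1\le\alpha\le\min\{N,3\}$. Uniformly in $T$ and $\epsilon\le1$:
\begin{enumerate}[(i)]
\item $\Theta*y^\beta\lesssim y^\beta$ for $0\le\beta\le3N$, and $[\Theta*h]_\alpha\lesssim[h]_\alpha$;
\item $\epsilon^3\Theta\lesssim y^3$ and $[\epsilon^3\Theta]_\alpha\lesssim\epsilon^{3-\alpha}$;
\item $\int_t^Th^2\,ds\lesssim y(t)^{2\alpha}[h]_\alpha^2$ for $0\le t\le T$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In the convolution, $y(s)\approx y(t)$ unless $t>\epsilon^{-4N}$ and $s<t/2$. Where $y(s)\approx y(t)$ we use $\Theta\in L^1$. The other region contributes at most
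$$Ct^{-9/8}\int_0^ts^{-\frac\beta{4N}}ds\lesssim t^{-\frac\beta{4N}}\approx y(t)^\beta.$$
Now take $\beta=2\alpha+1\le3N$. By the Cauchy--Schwarz inequality,
$$y^{-\beta}(\Theta*h)^2\le y^{-\beta}(\Theta*y^\beta)\cdot\Theta*(y^{-\beta}h^2)\lesssim\Theta*(y^{-\beta}h^2).$$
Integrating over $[0,t]$ gives the second claim.

(ii) This follows from \eqref{eq:yprop}, since $(2\alpha+1)/(4N)\le3/4$ and $(1+s)^{3/4}\Theta(s)^2$ is integrable.

(iii) The integral of $h^2$ over the set where $2^{-l-1}y(t)\le y(s)\le2^{-l}y(t)$ is at most $2(2^{-l}y(t))^{2\alpha}[h]_\alpha^2$. Sum over $l\ge0$.
\end{proof}

\subsection{The Weighted Energy Inequality}

Put $D_j=\sup_{[0,T]}y^{-\alpha_j}E_j^{1/2}$.

\begin{prop}\label{prop:weighted}
If \eqref{eq:boot} holds on $[0,T]$, then for $1\le j\le n$
$$D_j^2+[b_j]_{\alpha_j}^2\lesssim1+\sup_{[0,T]}y^{-2\alpha_j}|\xi|^6+[F_j]_{\alpha_j}^2.$$
\end{prop}
\begin{proof}
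Write $\alpha=\alpha_j$, and let $L$ be the supremum on the right, so that $|\tilde E_j-E_j|\lesssim Ly^{2\alpha}$. For any $\eta>0$, Young's inequality, Lemma \ref{lem:K}(i) and $\alpha\le N/N_j$ give
$$y^{4N}E_j\le\eta E_j^{2N_j+1}+C_\eta y^{4N+2N/N_j}\le C\eta\,b_j^2+C_\eta y^{4N+2\alpha}.$$
Choosing $\eta$ small, we obtain from \eqref{eq:damp} and \eqref{eq:yprop}
\begin{align*}
\frac{d}{dt}\big(y^{-2\alpha-1}\tilde E_j\big)&=y^{-2\alpha-1}\Big(\frac{d}{dt}\tilde E_j+\frac{2\alpha+1}{4N}y^{4N}\tilde E_j\Big)\\
&\le y^{-2\alpha-1}\Big(-\frac c2b_j^2+CF_j^2\Big)+C(1+L)y^{4N-1}.
\end{align*}
Integrate over $[0,t]$ and multiply by $y(t)$. The last term gives $O(1+L)$ by \eqref{eq:yprop}. The initial value gives $O(1)$, because $|\tilde E_j(0)|\lesssim\epsilon^{2\alpha}$ by \eqref{eq:data}. Replacing $\tilde E_j(t)$ by $E_j(t)$ costs another $O(L)$.
\end{proof}

\subsection{Decay Rates}

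\begin{thm}\label{thm:rates}
For $\epsilon$ small the solution is global, and for all $t\ge0$
$$|\xi|\approx y,\qquad|\xi_j|\lesssim y^{\alpha_j},\qquad a\lesssim y^3.$$
\end{thm}
\begin{proof}
In Steps 1--3 we work on a finite interval $[0,T]$, so every quantity that we absorb is finite. The resulting bounds are uniform in $T$.

\medskip\noindent\textbf{Step 1: total energy and global existence.}
Assume \eqref{eq:boot} on $[0,T]$, and let $\rho_0=\sup_{[0,T]}\rho\lesssim\delta_0^{1/3}$. Since $F_n\lesssim\gamma+\rho a$, Proposition \ref{prop:f} and Lemma \ref{lem:weight} give
\begin{equation}\label{eq:Fn}
[a]_1\lesssim\epsilon^2+[b]_1+\rho_0^2[a]_1,\qquad[F_n]_1\lesssim\epsilon^2+\rho_0[a]_1.
\end{equation}
Proposition \ref{prop:weighted} with $j=n$ and $\alpha_n=1$ now yields
$$D_n^2+[a]_1^2\lesssim1+\delta_0^4D_n^2+\rho_0^2[a]_1^2.$$
Fix $\delta_0$ small enough to absorb the last two terms. Then
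\begin{equation}\label{eq:step1}
|\xi|\lesssim y,\qquad[a]_1\lesssim1.
\end{equation}
By Lemma \ref{lem:weight}(iii), $\|a\|_{L^2(0,T)}\lesssim\epsilon$. So \eqref{eq:top} gives $|\xi|+\|f\|_{H^7}\lesssim\epsilon$, which improves \eqref{eq:boot} when $\epsilon$ is small. By continuity, the solution is global, and \eqref{eq:boot} and \eqref{eq:step1} hold for every $T$.

\medskip\noindent\textbf{Step 2: the continuum mode.}
We have $b\lesssim|\xi|^3\lesssim y^3$. Hence \eqref{eq:a} and Lemma \ref{lem:weight}(i),(ii) give
$$\sup_{[0,T]}y^{-3}a\lesssim1+\rho_0^2\sup_{[0,T]}y^{-3}a.$$
By Step 1, $\rho_0\lesssim\epsilon^{1/3}$. Therefore $a\lesssim y^3$ and $\rho\lesssim y$.

\medskip\noindent\textbf{Step 3: the individual modes.}
By \eqref{eq:gamma}, Lemma \ref{lem:weight} and $\rho\lesssim y$,
$$[F_j]_{\alpha_j}\lesssim1+[y^2a]_{\alpha_j}+D_j^{1/2}\big[y^{(\alpha_j+1)/2}a\big]_{\alpha_j}.$$
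Since $\alpha_j\le3$, \eqref{eq:shift} bounds both norms on the right by $[a]_1\lesssim1$. For the same reason $y^{-2\alpha_j}|\xi|^6\lesssim1$. Proposition \ref{prop:weighted} thus reads $D_j^2+[b_j]^2_{\alpha_j}\lesssim1+D_j$, and so
\begin{equation}\label{eq:step3}
|\xi_j|\le E_j^{1/2}\lesssim y^{\alpha_j},\qquad[b_j]_{\alpha_j}\lesssim1.
\end{equation}

\medskip\noindent\textbf{Step 4: the lower bound.}
Let $h=b_J+F_n$. Since $\tilde E_n\approx|\xi|^2$, \eqref{eq:damp} and Lemma \ref{lem:K}(iii) give
$$\frac{d}{dt}\tilde E_n\ge-C_1\tilde E_n^{2N+1}-C_1h^2.$$
By \eqref{eq:Fn} and $\rho_0\lesssim\epsilon$ we have $[F_n]_1\lesssim\epsilon$. If $J=0$, then $b_J=0$. Otherwise $\alpha_J>1$, and $[b_J]_1\lesssim\epsilon^{\alpha_J-1}$ by \eqref{eq:shift} and \eqref{eq:step3}. So $[h]_1^2\lesssim\epsilon^\tau$ for some $\tau>0$, and Lemma \ref{lem:weight}(iii) gives
$$I(t):=C_1\int_t^\infty h^2\,ds\lesssim\epsilon^\tau y(t)^2.$$
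Put $W=\tilde E_n-I$. Then $W(0)\approx\epsilon^2$ and $W(0)>I(0)$. As long as $W>I$, we have $\dot W\ge-C_1(2W)^{2N+1}$, and hence
$$W(t)^{-2N}\lesssim\epsilon^{-4N}+t=y(t)^{-4N}.$$
That is, $W\ge c_1y^2$ with $c_1>0$ independent of $\epsilon$. For small $\epsilon$ we have $I\le\frac12c_1y^2$, so the inequality $W>I$ persists for all time. Thus $|\xi|^2\approx\tilde E_n\ge W\gtrsim y^2$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:final}

Recall that $v=w+S(\Pi w)$ and
$$u=\sqrt2B^{-1/2}\Re v,\qquad\partial_tu=\sqrt2B^{1/2}\Im v.$$
By Theorem \ref{thm:rates}, $\|\Pi w\|\lesssim|\xi|+a\lesssim y$. So $S(\Pi w)$ is $O(y^3)$ in the finite-dimensional space $\cV\subset\cS$. Taking discrete components, we find
$$\frac1{\sqrt2}\big(\omega_j^{1/2}q_{jk}+\ii\,\omega_j^{-1/2}q_{jk}'\big)=\xi_{jk}+O(y^3).$$
Since $|\xi_j|\lesssim y^{\alpha_j}$ and $\alpha_j\le3$, this gives \eqref{main1}. Since $|\xi|\approx y$ and all norms on $\operatorname{Ran}\Pd$ are equivalent, it also gives \eqref{main3}. Finally, the embedding $W^{1/2,8}\subset L^\infty$ shows that
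$$\|\Pc u\|_{L^\infty}+\|\Pc\partial_tu\|_{L^\infty}\lesssim\|\Pc v\|_{W^{1,8}}\lesssim a+y^3\lesssim y^3,$$
which is \eqref{main2}. Theorem \ref{thm:main} is proved. \qed

\end{document}
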